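\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={blue}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sm}{\mathbb{S}^{m-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[2]{\| #1 \|_{#2}}

\begin{document}

\title[A short proof of well-posedness for half-harmonic flows]{A short proof of well-posedness for half-harmonic map heat flows with rough initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
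We give a short, self-contained proof of the theorem of Koch and Melcher on half-harmonic map heat flows into spheres with rough initial data. Once Carleson averages are replaced by Poisson potentials, one identity for the squared modulus of a solution yields the critical linear estimate, the smoothing estimate behind the gradient bounds, and the spherical constraint. The same identity shows that the seminorm of Koch and Melcher on initial data is equivalent to the $\BMO$ seminorm.
\end{abstract}

\maketitle

\section{Introduction}

Half-harmonic maps, introduced by Da Lio and Rivi\`ere \cite{DR}, are the critical points of the $\dot H^{1/2}$ energy among maps into a manifold. They are closely related to minimal surfaces with free boundary. For maps $u:\R^n\times(0,T)\to\Sm$, the Cauchy problem for the gradient flow of this energy reads
\begin{equation}\label{eq:flow}
\del_t u+(-\Delta)^{\frac12}u=u\,\Gamma(u),\qquad u(0)=a .
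\end{equation}
Here $\Gamma(u)=\Gamma(u,u)$, where
\[
\Gamma(u,v)=\frac{\gamma_n}{2}\int_{\R^n}\delta_hu\cdot\delta_hv\,\frac{\mathrm{d}h}{|h|^{n+1}},
\qquad \delta_hu(x)=u(x+h)-u(x),
\]
and $\gamma_n$ is the constant that gives the Poisson kernel $p_t(x)=\gamma_n t\,(t^2+|x|^2)^{-\frac{n+1}{2}}$ unit mass. In the notation of \cite{KM}, which goes back to \cite{MaS}, we have $\Gamma(u)=|d_{\frac12}u|_{od}^2$.

The flow from the circle with data of finite energy was studied by Wettstein \cite{We} and Struwe \cite{St}, and small data in critical Sobolev spaces by Melcher and Sakellaris \cite{MeS}. More recent work concerns a thresholding scheme \cite{KMS} and partial regularity \cite{DHSW}. Data as rough as jumps and point defects were reached by K.~Koch and Melcher \cite{KM}. They solve \eqref{eq:flow} whenever $\Gamma(p_t*a)\dd x\dd t$ is a small Carleson measure, adapting the method of H.~Koch and Tataru \cite{KT} and its versions for geometric flows \cite{KL,Wa}. We know of no other proof of their theorem.

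The proof in \cite{KM} has to localize a nonlocal equation. It uses decay estimates for truncated fractional gradients, interpolation inequalities obtained through Besov spaces, and three energy estimates with cut-off functions. The latter rely on the equivalence of mild and weak solutions for a special class of test functions. The nonlinearity is then truncated, and a regularity argument is needed to show that $|u|=1$.

In this note we keep the fixed point scheme but need none of these tools. Write
\[
(Sa)(t)=S_ta=p_t*a,\qquad (Gf)(t)=\int_0^tS_{t-s}f(s)\dd s .
\]
We measure a source term $f$ by the supremum of its potential $G|f|$ in place of its Carleson norm, so that $Gf$ is bounded by definition. The solution $w=Sa+Gf$ of the linear problem satisfies the pointwise identity
\begin{equation}\label{eq:id}
|w|^2+2\,G\Gamma(w)=S|a|^2+2\,G(w\cdot f),
\end{equation}
which we use three times.
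\begin{itemize}
\item With $a=0$, it bounds $G\Gamma(Gf)$. This is the critical Carleson estimate.
\item With $f=0$, it gives $2t\,\Gamma(S_ta)\le S_t|a|^2$. This carries all estimates over from $w$ to $t\nabla w$.
\item With $w=u$ and $f=u\,\Gamma(u)$, it is a homogeneous linear equation for $|u|^2-1$. This gives the constraint.
\end{itemize}

The ingredients have a history. For $f=0$, the identity and the resulting reverse Poincar\'e inequality are standard in the theory of Markov semigroups \cite[Section 4.7]{BGL}. The variance $S_t|a|^2-|S_ta|^2$ defines the Garsia norm on $\BMO$; see \cite[Chapter VI]{Ga}, and \cite{JM} for general semigroups. Our use of \eqref{eq:id} in a contraction is the analytic counterpart of Tevzadze's argument for quadratic backward stochastic equations with small bounded data \cite[Proposition 1]{Te}, which was extended to equations with jumps in \cite{KPZ}. From \cite{KM} we retain the splitting of time integrals at $t/2$, the averaging argument in Lemma~\ref{lem:hom}, and the idea of deriving the constraint from a linear equation for $|u|^2-1$, which also appears in \cite{We}. Our contribution is to see that \eqref{eq:id}, together with Lemmas~\ref{lem:carleson} and~\ref{lem:grad}, yields the whole theorem, including its gradient estimates. No result from these works is used below. We only need textbook properties of the Poisson kernel.

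\section{Main Results}

\subsection{Function spaces}

We recall the spaces of \cite{KM}. Let $0<T\le\infty$. For measurable functions on $\R^n\times(0,T)$ we write $\norm{\cdot}{\infty}$ for the $L^\infty$ norm, $tf$ for the function $(x,t)\mapsto tf(x,t)$, and
\[
\cC_T(f)=\sup_{x\in\R^n,\ 0<t<T}\ \int_0^t\fint_{B_t(x)}|f(y,s)|\dd y\dd s
\]
for the Carleson norm. The averages are lower semicontinuous in $(x,t)$, so this is also their essential supremum. For $a\in L^\infty(\R^n;\R^m)$ let
\[
[a]_{\cA_T}=\cC_T(\Gamma(Sa))^{\frac12}.
\]
The space $\cA$ consists of those $a$ with $[a]_{\cA_\infty}<\infty$, and $\cV$ of those $a\in\cA$ with $[a]_{\cA_T}\to0$ as $T\to0$. For $u:\R^n\times(0,T)\to\R^m$ let
\[
[u]_{X_T^{(0)}}=\norm{t\Gamma(u)}{\infty}^{\frac12}+\cC_T(\Gamma(u))^{\frac12},
\qquad
[u]_{X_T}=[u]_{X_T^{(0)}}+[t\nabla u]_{X_T^{(0)}} .
\]
The space $X_T$ consists of the bounded $u$ with $[u]_{X_T}<\infty$, and $X_{0,T}$ of those $u\in X_T$ with $[u]_{X_R}\to0$ as $R\to0$.

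\subsection{Well-posedness}

As in \cite{KM}, solutions are understood in the mild sense. Thus a \emph{solution} of \eqref{eq:flow} is a bounded function $u$ with $[u]_{X_T^{(0)}}<\infty$ and
\begin{equation}\label{eq:mild}
u=Sa+G(u\,\Gamma(u)).
\end{equation}
By Lemma~\ref{lem:carleson} the right-hand side converges absolutely at every point, and we identify $u$ with this representative.

The main result is \cite[Theorem 1]{KM}.\footnote{The sign of $(-\Delta)^{1/2}$ is misprinted in the statement there. The equation treated in \cite{KM} is \eqref{eq:flow}.}

\begin{theorem}[Existence]\label{thm:ex}
There are $\eps,C>0$, depending only on $n$, with the following property. Let $0<T\le\infty$, and let $a:\R^n\to\Sm$ be measurable with $[a]_{\cA_T}<\eps$. Then \eqref{eq:flow} has a solution $u\in X_T$ with $|u|=1$ and
\begin{equation}\label{eq:small}
[u]_{X_R}\le C\,[a]_{\cA_R}\qquad\text{for all }0<R\le T .
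\end{equation}
As $t\to0$, we have $u(t)\to a$ in $L^1_{\mathrm{loc}}$ and as tempered distributions. In particular, every sphere-valued $a\in\cV$ has a solution in $X_{0,T}$ for some $T>0$.
\end{theorem}

The two companion results of \cite{KM} follow from the same estimates. Uniqueness needs no assumption on the gradient, and the dependence on the data is Lipschitz with respect to the $L^\infty$ norm alone.

\begin{theorem}[Uniqueness]\label{thm:un}
There is $\delta=\delta(n)>0$ such that two solutions $u_1,u_2$ on $(0,T)$ with the same datum $a:\R^n\to\Sm$ coincide, provided that
\[
\limsup_{R\to0}\,[u_i]_{X_R^{(0)}}\le\delta\qquad\text{for }i=1,2 .
\]
\end{theorem}

\begin{theorem}[Continuous dependence]\label{thm:dep}
If $a$ and $\tilde a$ satisfy the assumptions of Theorem~\ref{thm:ex}, then the solutions constructed there satisfy
\[
\norm{u-\tilde u}{\infty}+[u-\tilde u]_{X_T}\le C(n)\,\norm{a-\tilde a}{\infty}.
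\]
If $a_k,a\in\cV$ are sphere-valued and $a_k\to a$ in $L^\infty$, then their solutions exist on a common interval $(0,T)$, belong to $X_{0,T}$, and converge in $X_T$.
\end{theorem}

\subsection{Relation with $\BMO$ and $Q$ spaces}

From now on, $\lesssim$ and $\simeq$ denote inequality and equivalence up to constants depending only on $n$. Let $a_B$ be the mean of $a$ over $B$, and set
\[
\omega(r)^2=\sup_{x\in\R^n,\ 0<\rho\le r}\ \fint_{B_\rho(x)}|a-a_{B_\rho(x)}|^2\dd y .
\]
Then $[a]_{\BMO}=\sup_r\omega(r)$, and $a\in\BMO$ belongs to $\VMO$ if $\omega(r)\to0$ as $r\to0$. The following by-product is not needed for Theorems~\ref{thm:ex}--\ref{thm:dep}.

\begin{theorem}\label{thm:bmo}
For $a\in L^\infty(\R^n;\R^m)$ we have $[a]_{\cA_\infty}\simeq[a]_{\BMO}$. Moreover, $\cA=L^\infty$ and $\cV=L^\infty\cap\VMO$.
\end{theorem}

Hence \eqref{eq:flow} is globally solvable for data that are small in $\BMO$ and locally solvable for data in $\VMO$, just like the harmonic map heat flow \cite{Wa}. Since $Q_0$ embeds in $\BMO$, Theorem~\ref{thm:bmo} also contains, for bounded $a$, the estimate $[a]_{\cA_\infty}\lesssim[a]_{Q_0}$ of \cite[Theorem 4]{KM}.

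\section{Preliminaries}

\subsection{The Poisson kernel}

The operators $S_t$ form a semigroup. If $b$ is smooth and bounded together with its derivatives, then $\del_tS_tb=-\Lambda S_tb=-S_t\Lambda b$, where
\[
\Lambda b=(-\Delta)^{\frac12}b=-\gamma_n\,\mathrm{p.v.}\!\int_{\R^n}\delta_hb\,\frac{\mathrm{d}h}{|h|^{n+1}} .
\]
For such $b$, the formula $\delta_h|b|^2=2b\cdot\delta_hb+|\delta_hb|^2$ gives
\begin{equation}\label{eq:carre}
\Lambda|b|^2=2b\cdot\Lambda b-2\Gamma(b).
\end{equation}
The explicit form of the kernel shows that
\begin{gather}
t|\nabla p_t|\lesssim p_t, \label{eq:dp}\\
p_s(y)\simeq p_t(z)\quad\text{if } t/2\le s\le t \text{ and } |y-z|\le t. \label{eq:harnack}
\end{gather}
Finally, if $|k|\le p_t$ and $b$ is bounded, then $|\delta_h(k*b)|^2\le S_t|\delta_hb|^2$ by Jensen's inequality. Integrating in $h$, we get
\begin{equation}\label{eq:jensen}
\Gamma(k*b)\le S_t\Gamma(b)\qquad\text{whenever }|k|\le p_t .
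\end{equation}

\subsection{Carleson norms and potentials}

On $\R^n\times(0,T)$ we work with
\[
\norm{f}{Y^0}=\max\big\{\norm{tf}{\infty},\ \sup G|f|\big\},\qquad
[u]_0=\norm{\Gamma(u)}{Y^0}^{\frac12},\qquad
\norm{u}{Z^0}=\norm{u}{\infty}+[u]_0 .
\]
Let $D_j=t\,\del_{x_j}$, taken in the weak sense. We set $\norm{f}{Y^1}=\norm{f}{Y^0}+\sum_j\norm{D_jf}{Y^0}$, and define $[u]_1$ and $\norm{u}{Z^1}$ from $[u]_0$ and $\norm{u}{Z^0}$ in the same way. The spaces $Y^k$ and $Z^k$ consist of the functions of finite norm.

Since $[u]_0$ is a supremum of weighted $L^2$ norms of the increments $\delta_hu$, it is a seminorm and obeys Minkowski's integral inequality. By Fatou's lemma it is lower semicontinuous under convergence in $L^\infty$, so $Z^0$ and $Z^1$ are complete. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\norm{u\,\Gamma(v,w)}{Y^0}\le\norm{u}{\infty}\,[v]_0\,[w]_0 .
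\end{equation}

\begin{lemma}\label{lem:carleson}
For $0<t<T$ we have
\begin{equation}\label{eq:early}
\int_0^{t/2}S_{t-s}|f(s)|\dd s\lesssim\cC_T(f).
\end{equation}
Moreover, $\norm{f}{Y^0}\simeq\norm{tf}{\infty}+\cC_T(f)$. Hence $[u]_0\simeq[u]_{X_T^{(0)}}$ and $[u]_1\simeq[u]_{X_T}$.
\end{lemma}

\begin{proof}
Let $\chi_t=|B_t|^{-1}\mathbf 1_{B_t(0)}$, so that $\cC_T(f)$ is the supremum of $\int_0^t\chi_t*|f(s)|\dd s$. For $s<t/2$ we have $\chi_t\lesssim p_{t-s}\lesssim p_t*\chi_t$ by \eqref{eq:harnack}. Therefore
\[
\int_0^{t/2}\chi_t*|f(s)|\dd s\lesssim\int_0^{t/2}S_{t-s}|f(s)|\dd s
\lesssim S_t\int_0^{t}\chi_t*|f(s)|\dd s\le\cC_T(f).
\]
With either kernel, the times $t/2<s<t$ contribute at most $\norm{tf}{\infty}$.
\end{proof}

\subsection{The identity for the squared modulus}

In this subsection $a\in L^\infty$, $f\in Y^0$ and $w=Sa+Gf$. Then $|w|\le M:=\norm{a}{\infty}+\norm{f}{Y^0}$, and the semigroup property gives
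\begin{equation}\label{eq:restart}
w(t)=S_{t-r}w(r)+\int_r^tS_{t-s}f(s)\dd s,\qquad 0<r<t<T .
\end{equation}

\begin{lemma}\label{lem:basic}
For $0<t<T$ we have, everywhere on $\R^n$,
\begin{gather}
|\delta_hw(t)|\lesssim M\min\{1,|h|/t\}^{\frac34},\qquad t\,\Gamma(w(t))\lesssim M^2, \label{eq:holder}\\
\lim_{r\to0}S_t|w(r)-a|=0. \label{eq:trace}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:dp}, $\norm{\delta_hp_t}{L^1}\lesssim\min\{1,|h|/t\}\le(|h|/t)^{3/4}$. Hence \eqref{eq:restart} with $r=t/2$ gives
\[
|\delta_hw(t)|\lesssim M\Big(\frac{|h|}{t}\Big)^{\frac34}
+\frac Mt\int_{t/2}^t\Big(\frac{|h|}{t-s}\Big)^{\frac34}\dd s
\lesssim M\Big(\frac{|h|}{t}\Big)^{\frac34}.
\]
Together with $|w|\le M$ this proves the first bound in \eqref{eq:holder}. The second follows by squaring and integrating in $h$.

As $r\to0$, we have $S_ra\to a$ boundedly and almost everywhere. Also, by \eqref{eq:harnack} and the finiteness of $G|f|(t)$,
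\[
S_t|Gf(r)|\lesssim S_{t-r}|Gf(r)|\le\int_0^rS_{t-s}|f(s)|\dd s\to0 .
\]
This proves \eqref{eq:trace}.
\end{proof}

\begin{proposition}\label{prop:id}
The identity \eqref{eq:id} holds at every point of $\R^n\times(0,T)$.
\end{proposition}

\begin{proof}
Fix $0<r<t<T$. For $\eta>0$ let $w_\eta=S_\eta w$ and $f_\eta=S_\eta f$. On the time interval $[r,t]$ the function $f$ is bounded. By \eqref{eq:restart}, $w_\eta$ therefore has bounded spatial derivatives of all orders there, is Lipschitz in time, and solves $\del_sw_\eta+\Lambda w_\eta=f_\eta$. Thus $s\mapsto S_{t-s}|w_\eta(s)|^2$ is Lipschitz, and by \eqref{eq:carre} its derivative is
\[
S_{t-s}(\del_s+\Lambda)|w_\eta|^2=2S_{t-s}\big(w_\eta\cdot f_\eta-\Gamma(w_\eta)\big).
\]
We integrate over $(r,t)$ and let $\eta\to0$. The bounds \eqref{eq:holder} pass to $w_\eta$. Hence $w_\eta\to w$ and, by dominated convergence in $h$, $\Gamma(w_\eta)\to\Gamma(w)$, both pointwise and boundedly on $\R^n\times[r,t]$. Also $f_\eta\to f$ boundedly and almost everywhere. We obtain
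\[
|w(t)|^2+2\int_r^tS_{t-s}\Gamma(w(s))\dd s=S_{t-r}|w(r)|^2+2\int_r^tS_{t-s}(w\cdot f)(s)\dd s .
\]
Now let $r\to0$. The first integral converges monotonically, and the second converges because $|w\cdot f|\le M|f|$. Finally, $S_{t-r}|w(r)|^2\to S_t|a|^2$ by \eqref{eq:harnack} and \eqref{eq:trace}.
\end{proof}

\section{Linear estimates}

\subsection{Homogeneous part}

\begin{lemma}\label{lem:hom}
For $a\in L^\infty$ and $t>0$ we have
\begin{equation}\label{eq:poincare}
2t\,\Gamma(S_ta)\le2\,G\Gamma(Sa)(t)=S_t|a|^2-|S_ta|^2 .
\end{equation}
Moreover, $[a]_{\cA_T}\simeq[Sa]_0\le\norm{a}{\infty}$.
\end{lemma}

\begin{proof}
By \eqref{eq:jensen}, $\Gamma(S_ta)\le S_{t-s}\Gamma(S_sa)$ for $0<s<t$. Integrating over $s\in(0,t)$ and using \eqref{eq:id} with $f=0$ gives \eqref{eq:poincare}, and hence $[Sa]_0\le\norm{a}{\infty}$. Integrating over $s\in(0,t/2)$ and using \eqref{eq:early} gives $t\,\Gamma(S_ta)\lesssim[a]_{\cA_T}^2$ for $t<T$. So $[Sa]_0\simeq[a]_{\cA_T}$ by Lemma~\ref{lem:carleson}.
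\end{proof}

\subsection{Inhomogeneous part}

\begin{lemma}\label{lem:inhom}
For $f\in Y^0$ we have $\norm{Gf}{Z^0}\lesssim\norm{f}{Y^0}$.
\end{lemma}

\begin{proof}
Let $w=Gf$. Then $|w|\le\norm{f}{Y^0}$ by definition, and $t\,\Gamma(w)\lesssim\norm{f}{Y^0}^2$ by \eqref{eq:holder}. The identity \eqref{eq:id} with $a=0$ gives $G\Gamma(w)\le G(w\cdot f)\le\norm{f}{Y^0}^2$.
\end{proof}

\subsection{Gradient estimates}

The bounds for $t\nabla w$ follow from those for $w$, without a further energy estimate.

\begin{lemma}\label{lem:grad}
Let $a\in L^\infty$, $f\in Y^1$ and $w=Sa+Gf$. Then, for $1\le j\le n$,
\[
\norm{D_jw}{\infty}\lesssim\norm{w}{\infty}+\norm{D_jf}{Y^0},\qquad
[D_jw]_0\lesssim[w]_0+\norm{D_jf}{Y^0}.
\]
\end{lemma}

\begin{proof}
For $\frac12\le\theta<1$ define $(R_\theta F)(t)=S_{(1-\theta)t}F(\theta t)$. Then
\begin{equation}\label{eq:R}
\norm{R_\theta F}{Y^0}\le2\norm{F}{Y^0},
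\end{equation}
because $\norm{tR_\theta F}{\infty}\le\theta^{-1}\norm{tF}{\infty}$ and
\[
G|R_\theta F|(t)\le\int_0^tS_{t-\theta s}|F(\theta s)|\dd s\le\theta^{-1}G|F|(t).
\]
Put $g=D_jf$. We differentiate \eqref{eq:restart} in $x_j$, take $r=t/2$ and substitute $s=\theta t$. This gives
\[
D_jw=v+\int_{1/2}^1tR_\theta g\,\frac{\mathrm{d}\theta}{\theta},
\qquad\text{where}\quad v(t)=(t\,\del_{x_j}p_{t/2})*w(t/2).
\]
The $L^\infty$ bound now follows from \eqref{eq:dp} and \eqref{eq:R}. Next, \eqref{eq:dp} and \eqref{eq:jensen} give $\Gamma(v)\lesssim R_{1/2}\Gamma(w)$, so $[v]_0\lesssim[w]_0$ by \eqref{eq:R}. For the integrand we apply \eqref{eq:poincare} to the function $g(\theta t)$ at time $(1-\theta)t$. Since $t|g(\theta t)|\le2\norm{g}{Y^0}$, we get
\[
\Gamma(tR_\theta g)\le\frac{t\,R_\theta(|g|^2)}{2(1-\theta)}\le\frac{\norm{g}{Y^0}}{1-\theta}\,R_\theta|g| .
\]
By \eqref{eq:R} again, $[tR_\theta g]_0\lesssim(1-\theta)^{-1/2}\norm{g}{Y^0}$. This is integrable in $\theta$, and Minkowski's inequality completes the proof.
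\end{proof}

Applying Lemma~\ref{lem:grad} to $Sa$ and to $Gf$, we obtain from Lemmas~\ref{lem:hom} and~\ref{lem:inhom}:

\begin{corollary}\label{cor:lin}
For $k=0,1$ we have
\[
\norm{Sa}{Z^k}\lesssim\norm{a}{\infty},\qquad
[Sa]_k\lesssim[a]_{\cA_T},\qquad
\norm{Gf}{Z^k}\lesssim\norm{f}{Y^k}.
\]
\end{corollary}

\section{Proofs of the main results}

Let $\cN(u)=G(u\,\Gamma(u))$, so that \eqref{eq:mild} reads $u=Sa+\cN(u)$.

\begin{proposition}\label{prop:nonlin}
There is $K=K(n)$ such that, for $k=0,1$ and $u,v\in Z^k$,
\begin{align}
\norm{\cN(u)}{Z^k}&\le K\norm{u}{Z^k}[u]_k^2, \label{eq:N}\\
\norm{\cN(u)-\cN(v)}{Z^k}&\le K\big(\norm{u}{Z^k}+\norm{v}{Z^k}\big)\big([u]_k+[v]_k\big)\norm{u-v}{Z^k}. \label{eq:lip}
\end{align}
\end{proposition}

\begin{proof}
For $u,v,w\in Z^1$ we have, in the weak sense,
\[
D_j\big(u\,\Gamma(v,w)\big)=(D_ju)\,\Gamma(v,w)+u\,\Gamma(D_jv,w)+u\,\Gamma(v,D_jw).
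\]
Indeed, the product rule for Lipschitz functions applies to $u\,(\delta_hv\cdot\delta_hw)$ for each $h$, and the Cauchy--Schwarz inequality allows us to integrate it in $h$ by Fubini's theorem. Hence \eqref{eq:cs} gives
\[
\norm{u\,\Gamma(v,w)}{Y^k}\le\norm{u}{Z^k}[v]_k[w]_k\qquad\text{for }k=0,1 .
\]
Both claims follow from this, Corollary~\ref{cor:lin}, and the formula
\[
u\,\Gamma(u)-v\,\Gamma(v)=(u-v)\,\Gamma(u)+v\,\Gamma(u+v,u-v). \qedhere
\]
\end{proof}

We enlarge $K$ so that $K\ge1$ and $K$ bounds the constants in Corollary~\ref{cor:lin}.

\subsection{Existence}

Let $\eps=1/(32K^3)$, let $a$ be as in Theorem~\ref{thm:ex}, and consider the nonempty closed set
\[
\mathcal B=\{u\in Z^1:\ \norm{u}{Z^1}\le2K,\ [u]_1\le2K\eps\}.
\]
We have $\norm{Sa}{Z^1}\le K$ and $[Sa]_1\le K\eps$. For $u,v\in\mathcal B$, Proposition~\ref{prop:nonlin} gives
\begin{equation}\label{eq:contr}
\norm{\cN(u)}{Z^1}\le8K^4\eps^2\le K\eps,\qquad
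\norm{\cN(u)-\cN(v)}{Z^1}\le\tfrac12\norm{u-v}{Z^1}.
\end{equation}
So $u\mapsto Sa+\cN(u)$ is a contraction of $\mathcal B$. Its fixed point $u$ solves \eqref{eq:flow} and belongs to $X_T$ by Lemma~\ref{lem:carleson}. By \eqref{eq:trace} the datum is attained in $L^1$ with the weight $(1+|x|)^{-n-1}$, hence in $L^1_{\mathrm{loc}}$ and as a tempered distribution.

Our constants do not depend on $T$. Taking all norms on $(0,R)$, where $R\le T$, we therefore get from Corollary~\ref{cor:lin} and \eqref{eq:N}
\[
[u]_1\le K[a]_{\cA_R}+4K^3\eps\,[u]_1=K[a]_{\cA_R}+\tfrac18[u]_1 .
\]
This proves \eqref{eq:small}. If $a\in\cV$, then $[a]_{\cA_T}<\eps$ for some $T>0$, and \eqref{eq:small} shows that $u\in X_{0,T}$.

\subsection{Spherical values}

We apply \eqref{eq:id} with $w=u$ and $f=u\,\Gamma(u)$. Since $S|a|^2=1$, it says that the bounded function $\phi=|u|^2-1$ satisfies
\[
\phi=2\,G(\phi\,\Gamma(u)).
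\]
Thus $\norm{\phi}{\infty}\le2[u]_0^2\norm{\phi}{\infty}$. As $2[u]_0^2\le8K^2\eps^2<1$, we conclude that $\phi=0$. This completes the proof of Theorem~\ref{thm:ex}. \qed

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:un}]
By Lemma~\ref{lem:carleson} we can choose $\delta(n)$ so that the hypothesis implies $[u_i]_0\le1/(32K)$ on some interval $(0,R)$. On this interval $\norm{Sa}{Z^0}\le2$, so \eqref{eq:N} gives $\norm{u_i}{Z^0}\le2+\frac12\norm{u_i}{Z^0}$, that is, $\norm{u_i}{Z^0}\le4$. Then \eqref{eq:lip} gives $\norm{u_1-u_2}{Z^0}\le\frac12\norm{u_1-u_2}{Z^0}$. Hence $u_1=u_2$ on $(0,R)$.

Let $L$ bound both norms $\norm{u_i}{Z^0}$ on $(0,T)$, and suppose that $u_1=u_2$ on $(0,t_0)$, where $R\le t_0<T$. Then $u_1(t_0)=u_2(t_0)$ by \eqref{eq:mild}. By \eqref{eq:restart}, the functions $v_i(t)=u_i(t_0+t)$ solve \eqref{eq:mild} with this common datum, and $\Gamma(v_i)\le L^2/R$. On an interval $(0,\tau)$ with $\tau\le\min\{R,T-t_0\}$ we therefore have $[v_i]_0\le L\sqrt{\tau/R}$ and $\norm{v_i}{Z^0}\le2L$. By \eqref{eq:lip}, $v_1=v_2$ there as soon as $8KL^2\sqrt{\tau/R}<1$. This condition does not involve $t_0$, so repeating the step covers $(0,T)$.
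\end{proof}

\subsection{Continuous dependence}

\begin{proof}[Proof of Theorem~\ref{thm:dep}]
Both solutions lie in $\mathcal B$. Hence \eqref{eq:contr} gives
\[
\norm{u-\tilde u}{Z^1}\le K\norm{a-\tilde a}{\infty}+\tfrac12\norm{u-\tilde u}{Z^1},
\]
and the first claim follows from Lemma~\ref{lem:carleson}. For the second, choose $T$ with $[a]_{\cA_T}<\eps$. Since $[a_k-a]_{\cA_T}\lesssim\norm{a_k-a}{\infty}$ by Lemma~\ref{lem:hom}, we have $[a_k]_{\cA_T}<\eps$ for all large $k$. As each $a_k$ lies in $\cV$, this holds for all $k$ after decreasing $T$. Now apply \eqref{eq:small} and the first claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bmo}}

Consider the variance
\[
V(x,t)=S_t|a|^2(x)-|S_ta(x)|^2=\min_{c\in\R^m}S_t|a-c|^2(x).
\]
Lemma~\ref{lem:hom} shows that $[a]_{\cA_T}^2\simeq\sup_{x,\,t<T}V(x,t)\le\norm{a}{\infty}^2$, so $\cA=L^\infty$. With $\chi_t$ as in the proof of Lemma~\ref{lem:carleson}, we have $\chi_t\lesssim p_t\lesssim\sum_{j\ge0}2^{-j}\chi_{2^jt}$. Comparing the means over consecutive balls gives $|a_{B_{2^jt}(x)}-a_{B_t(x)}|\lesssim j\,\omega(2^jt)$. Taking $c=a_{B_t(x)}$ for the upper bound, we find
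\[
\fint_{B_t(x)}|a-a_{B_t(x)}|^2\dd y\lesssim V(x,t)\lesssim\sum_{j\ge0}2^{-j}(1+j)^2\,\omega(2^jt)^2 .
\]
Thus $[a]_{\cA_\infty}\simeq[a]_{\BMO}$. By dominated convergence in $j$, it also follows that $[a]_{\cA_T}\to0$ as $T\to0$ if and only if $\omega(r)\to0$ as $r\to0$. \qed

\end{document}
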